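\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bH}{{\bf H}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\bheff}{{\bf h}^{\textrm{eff}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Minimum Feedback for the MIMO Downlink Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A downlink with $M$ transmit antennas and $N<M$ antennas per mobile is
studied under a limit on the total channel feedback. At SNR $P$,
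quantization-based combining is known to stay within a constant of the
perfect-knowledge throughput by using $M(M-N)\log_2 P$ feedback bits per
block. It is shown that no quantizer and no code can do so with
fewer bits, apart from an additive constant. The least feedback needed
for a smaller multiplexing gain $d$ is then studied for fading that changes
with every channel use. It is determined for every $d$ when $N\le 2$, and for
$d\ge 3N-2$ and $d\le N+\frac12$ when $N$ is arbitrary. In the first of
these two ranges, combining with a subset of the transmit antennas is optimal.
In the second it is strictly suboptimal if $N\ge2$, and a scheme in which
pairs of mobiles share streams is optimal.
\end{abstract}

\section{Introduction}

A transmitter with $M$ antennas can send $M$ simultaneous streams only if
it has accurate channel state information (CSIT), and this information is paid for in
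feedback bits. With single antenna mobiles and zero-forcing,
$(M-1)\log_2 P$ bits per mobile keep the rate loss bounded \cite{Jindal06}.
Jindal \cite{Jindal08} showed that mobiles with $N$ antennas can do better. His
\textit{quantization-based combining} (QBC) keeps the loss bounded with
$(M-N)\log_2 P$ bits from each of $M$ mobiles. Block diagonalization
\cite{Ravindran08}, multi-stream combining \cite{Schwarz13} and dirty paper coding
\cite{Vaze10} all lead to the same total of $M(M-N)\log_2 P$ bits. Each of
these results analyzes one scheme, and \cite{Jindal08} leaves open which use of the
receive antennas is best once feedback is accounted for.

In this paper we bound the throughput of \textit{every} scheme in terms of the
number of feedback bits. The quantizer may be arbitrary, and it may even
see all channels of all mobiles in advance. The code may be nonlinear
and may span many blocks. Our first result is that the total of
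$M(M-N)\log_2P$ bits is necessary for a bounded loss, up to $O(1)$ bits, for any number of
mobiles and any block length. The feedback scaling of \cite{Jindal08} is therefore a
property of the channel.

We then ask for the least feedback $\beta(d)\log_2 P$ that supports a
multiplexing gain $d$ between $N$ and $M$. Running QBC on $d$ of the antennas gives
$\beta(d)\le d(d-N)$ at integer $d$. For one channel use per block we prove that this is
exact when $d\ge 3N-2$, and that linear interpolation is exact between such integers.
This settles the whole tradeoff for $N=1$. For small $d$, QBC can be beaten by
\textit{pairwise combining}, which needs only $4(d-N)^2\log_2P$ bits at half-integer
$d\le (M+N)/2$. For $N=2$, time sharing between the two schemes is optimal at every $d$.
For $N\ge3$ we do not determine $\beta(d)$ in the window
$N+\frac12<d<3N-2$, except at $d=M$. There we prove $\beta(d)\ge (d-N)^2-\frac1{16}$, which gives the
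correct order for $d\ge N+1$ when $M\ge 5N/3$.

Section \ref{sec-system} gives the model and reviews earlier work, and
Section \ref{sec-pair} describes pairwise combining.
Section \ref{sec-full} treats the full multiplexing gain and
Section \ref{sec-tput} treats smaller gains. Section \ref{sec-compare} compares
known techniques with these limits, and Section \ref{sec-conclusion}
concludes. The longer proofs are in the appendices.

\section{System Model and Preliminaries} \label{sec-system}

There are $K$ mobiles, each with $N<M$ antennas. In channel use $t=1,\ldots,n$,
mobile $k$ observes
\begin{equation}
\by_{k,t}=\bH_{k,t}^H\bx_t+{\bf n}_{k,t},
\end{equation}
where the noise is white complex Gaussian with unit variance and
$\frac1n\sum_t\E\|\bx_t\|^2\le P$. The $M\times N$ matrices $\bH_{k,t}$ have iid
$\mathcal{CN}(0,1)$ entries. They are constant over blocks of $T$ channel uses and
independent across blocks and mobiles. We write $\bH_k$ for all channels of
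mobile $k$ and $\bH$ for all channels. The messages $W=(W_1,\ldots,W_K)$ are
independent and uniform, with rates $R_k$ and sum rate $R$. Rates are
achievable if the error probability can be made to vanish as $n\to\infty$.
Logarithms are to base 2, $H(\cdot)$ is entropy, and $h(\cdot)$ is differential entropy.
Implied constants never depend on $n$ or $P$, and $P$ is taken to be large.

\subsection{Finite Rate Feedback Model}

The transmitter observes a random variable $F$, and the codeword is a function of
$(W,F)$. The pair $(\bH,F)$, the messages and the noise are mutually independent.
The mobiles know $(\bH,F)$. The \textit{aggregate feedback} is at most
$B_\Sigma$ bits per block if
\begin{equation}
I(\bH;F)\le (n/T)\, B_\Sigma .
\end{equation}
The share of mobile $k$ is $B_k=(T/n)\,I(\bH_k;F)$. Since the channels are
independent, $\sum_k B_k\le B_\Sigma$.

A mobile that sends $B$ bits per block about its own channel, as in
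\cite{Jindal08}, has $B_k\le B$. Random codebooks can be included in $F$ at no
cost. The model also covers variable-length, delayed and jointly encoded
channel feedback. It does not cover feedback of the received signals.
Our converses hold in this generality, while our schemes use only the per-block
quantizer of \cite{Jindal08}.

Let $C(P,B_\Sigma)$ be the supremum of achievable sum rates, and define
\begin{equation}
\beta(d)=\inf\Big\{\beta\ge0:\ \liminf_{P\to\infty}\frac{C(P,\beta\log P)}{\log P}\ge d\Big\}.
\end{equation}
Time sharing shows that $\beta(d)$ is convex. For $K\ge M$ the sum capacity with perfect
CSIT is $M\log P+O(1)$.

\subsection{Quantization-Based Combining}

In QBC a mobile has a codebook of $2^B$ independent isotropic unit vectors. It reports the
vector $\hat\bh_k$ that is closest to the column span of its channel. It then chooses a
unit-norm combiner so that its effective channel $\bheff_k$ points along the projection of
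$\hat\bh_k$ on that span. Let $\theta_k$ be the angle between $\hat\bh_k$ and $\bheff_k$.
The main theorem of \cite{Jindal08} bounds the per-mobile loss,
relative to zero-forcing to $M$ single antenna mobiles with perfect CSIT, by
\begin{equation} \label{eq-jindal}
\log e\sum_{i=M-N+1}^{M-1}\frac1i+\log\Big(1+P\,\frac{M-N+1}{M}\,\E\sin^2\theta_k\Big).
\end{equation}
We need a slight variant of this result.

\begin{lemma} \label{lemma-qbc}
Suppose that $m=N+g$ transmit antennas are used, where $1\le g\le M-N$, and that $m'\le m$
mobiles perform QBC with $B=g\log P+O(1)$ bits each. Then each of them can decode its own
stream of rate $\log P-O(1)$. This remains true if further Gaussian streams
are sent orthogonally to all the reported vectors.
\end{lemma}
\begin{IEEEproof}
By Lemmas 1 and 3 of \cite{Jindal08}, $\sin^2\theta_k$ is the minimum of $2^B$
independent beta$(g,N)$ variables and $\|\bheff_k\|^2$ is $\chi^2_{2(g+1)}$. The beta$(g,N)$
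distribution function is at least $x^g$, so
\[
\E\sin^2\theta_k\le\int_0^\infty e^{-2^Bx^g}dx\le 2^{-B/g}=O(1/P).
\]
Give every stream power $P/m$. Choose the beam $\bv_k$ uniformly among the unit vectors
orthogonal to the reports of the other mobiles. It is isotropic and independent of
$\bheff_k$, so $\E\log|(\bheff_k)^H\bv_k|^2=O(1)$. All other beams are orthogonal to
$\hat\bh_k$, so the interference power is at most $P\|\bheff_k\|^2\sin^2\theta_k$. The
rate lost to it is at most
$\E\log(1+\|\bheff_k\|^2)+\log(1+P\,\E\sin^2\theta_k)=O(1)$.
\end{IEEEproof}

\subsection{Earlier Converse Results}

The feedback converses in \cite{Jindal06} and \cite{Vaze10} assume random vector
quantization and a given type of precoder. Converses for arbitrary codes usually
measure CSIT in some other way than by bits. For $N=1$, Tandon, Jafar and Shamai
\cite{TJS12} count the fraction of time with perfect CSIT. Chen, Yang and Elia
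\cite{CYE13} count the quality exponents of an isotropic Gaussian estimation error.
Both works find that the full multiplexing gain requires the equivalent of $M$ perfectly
known users. A quantizer, however, need not leave an isotropic error, and the saving of
QBC comes from describing only part of the channel.

The closest result is the aligned images bound of Davoodi and Jafar \cite{DJ16}. It
assumes only a bound on the conditional density of the channel, and it gives the
tradeoff between feedback rate and multiplexing gain for $M=K=2$, $N=1$. That case of
Theorem \ref{thm-tradeoff} is essentially theirs. Read as a bound on bits, their inequality
grows linearly in $d$, whereas the true requirement turns out to be quadratic.

\section{Pairwise Combining for Reduced Feedback} \label{sec-pair}

In QBC every stream is paid for with feedback. In the following scheme most streams go to
a mobile that reports nothing in that block. The scheme adapts the order-two symbols of
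Maddah-Ali and Tse \cite{MAT12}. For $N=g=1$ it reduces to the alternating-CSIT scheme with
multiplexing gain $3/2$ of Tandon, Jafar, Shamai and Poor \cite{TJSP13}.

Fix $1\le g\le M-N$. Use $N+g$ antennas and $g+1$ mobiles, and let the mobiles take turns
as the \textit{owner} of a block. Each unordered pair $\{i,j\}$ has one codeword
$c_{ij}=c_{ji}$, which carries data for one of the two mobiles. In the blocks owned by mobile $j$:
\begin{enumerate}
\item The $g$ other mobiles perform QBC with $\lceil g\log P\rceil$ bits each.
\item The transmitter sends $c_{ij}$ to each mobile $i\ne j$, as in Lemma \ref{lemma-qbc}.
\item It sends $N$ further streams for mobile $j$ along an orthonormal basis of the space
orthogonal to the $g$ reports.
\end{enumerate}

\begin{theorem} \label{thm-ach}
Let $K\ge M$, and let $T$ be arbitrary. For $g=0,\ldots,M-N$,
\[
\beta(N+g)\le g(N+g),\qquad \beta(N+g/2)\le g^2 .
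\]
\end{theorem}
\begin{IEEEproof}
For $g=0$, serve a single mobile. For $g\ge 1$ the first bound is QBC, that is,
Lemma \ref{lemma-qbc} with $m'=m$.

In pairwise combining, mobile $j$ decodes $c_{ij}$ at rate
$\log P-O(1)$ from the blocks owned by $i$, again by Lemma \ref{lemma-qbc}. It can therefore
remove all the $c_{ij}$ from its own blocks. The basis in step 3 is independent of its
channel, so an $N\times N$ iid Rayleigh channel remains, which supports $N\log P-O(1)$.
Thus $g+1$ blocks carry $(g+1)N+\binom{g+1}{2}$ streams. The feedback is
$g\lceil g\log P\rceil$ bits in every block.
\end{IEEEproof}

We write $\beta_{QBC}(d)$ for the piecewise linear function through the points
$(m,\,m(m-N))$, $m=N,\ldots,M$.

\section{Feedback for the Full Multiplexing Gain} \label{sec-full}

To protect a mobile, the transmitter must make the interference look small after projection on
that mobile's channel. The next lemma says how much channel knowledge this takes. It is an
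entropy counterpart of an inequality of Dann, Paouris and Pivovarov for marginal
densities \cite{DPP16}.

\begin{lemma} \label{lemma-affine}
Let $\bQ$ be a random $M\times N$ matrix with orthonormal columns, whose law has
divergence $D<\infty$ from the uniform law. Let $\tilde\bx\in\C^M$ be the sum of a
finitely valued random vector and independent white Gaussian noise, and let it be independent of $\bQ$.
Then
\[
M\,h(\bQ^H\tilde\bx\,|\,\bQ)\ \ge\ N\,h(\tilde\bx)-D .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-affine}.
\end{IEEEproof}

\begin{theorem} \label{thm-full}
Let $K$ and $T$ be arbitrary, and put $\tilde P=(1+M)(1+KN)(1+P/N)$. Every sequence of
codes with vanishing error probability satisfies, for each $k$,
\begin{equation} \label{eq-peruser}
(M-N)R_k+NR\le MN\log\tilde P+B_k+o(1)
\end{equation}
as $n\to\infty$. Consequently
\begin{equation} \label{eq-sum}
C(P,B_\Sigma)\le M\log\tilde P-\frac{M(M-N)\log\tilde P-B_\Sigma}{M-N+KN}.
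\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\tilde\bx_t$ be $\bx_t$ plus fresh white noise of unit variance. Put
$\bQ_{k,t}=\bH_{k,t}(\bH_{k,t}^H\bH_{k,t})^{-1/2}$ and
$\tilde\by_{k,t}=\bQ_{k,t}^H\tilde\bx_t$. Given the channel,
$\by_{k,t}-\bH_{k,t}^H\tilde\bx_t$ has covariance $\bI+\bH_{k,t}^H\bH_{k,t}$. By Jensen's
inequality, $\by_k$ therefore carries at most $nN\log(1+M)$ bits about $W$ beyond those in
$\tilde\by_k$. In the same way, all outputs together carry at most $nM\log(1+KN)$ bits beyond
those in $\tilde\bx$. Fano's inequality and the power constraint now give
\begin{eqnarray}
h(\tilde\by_k|W_k,\bH,F)&\le& nN\log\big[\pi e(1+M)(1+P/N)\big]-nR_k+o(n),\label{eq-f1}\\
h(\tilde\bx|W_k,F)&\ge& n(R-R_k)+nM\log\frac{\pi e}{1+KN}-o(n).\label{eq-f2}
\end{eqnarray}

Let $U_t=(W_k,F,\tilde\bx_1,\ldots,\tilde\bx_{t-1})$. Given $U_t$, the vector $\tilde\bx_t$
is independent of $\bH$. The divergence of $\bQ_{k,t}$ from uniform, given $U_t$, has average
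$I(\bQ_{k,t};U_t)\le I(\bH_{k,t};F)$. Since the blocks are independent,
$\sum_tI(\bH_{k,t};F)\le nB_k$. The chain rule and Lemma \ref{lemma-affine} yield
\[
M\,h(\tilde\by_k|W_k,\bH,F)\ge M\sum_t h(\tilde\by_{k,t}|U_t,\bQ_{k,t})
\ge N\,h(\tilde\bx|W_k,F)-nB_k .
\]
Substituting (\ref{eq-f1}) and (\ref{eq-f2}) gives (\ref{eq-peruser}). Summing over $k$ gives
(\ref{eq-sum}).
\end{IEEEproof}

Together with Lemma \ref{lemma-qbc}, this shows for $K\ge M$ that \textit{the gap to the
perfect-CSIT sum capacity is bounded if and only if}
\[
B_\Sigma\ge M(M-N)\log P-O(1).
\]
In the setting of (\ref{eq-jindal}), where $K=M$ and each mobile sends $B$ bits, the condition
is $B\ge(M-N)\log P-O(1)$. Moreover, by (\ref{eq-peruser}), in any scheme with a bounded gap
a mobile with rate $r\log P$ needs a share of at least $r(M-N)\log P-O(1)$ bits.

\section{Throughput Analysis with Reduced Feedback} \label{sec-tput}

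Bound (\ref{eq-sum}) is weak when $d$ is well below $M$, because a code can then vary its
dimension from one channel use to another and from one power level to another. We first show
that any such code still contains receive combiners, each of which is paid for with feedback.
We then count these payments. Throughout this section $T=1$.

\subsection{Combiners in an Arbitrary Code}

Fix a code whose length is large enough for the Fano terms to be at most $n$. Put
$X_t=\bx_t/\sqrt P$ and $L=\lceil\frac12\log P\rceil$. For $y\in\C^p$, let $[y]_j$ be the
half-open dyadic cube of side $2^{-j}$ that contains $y$. A \textit{level vector} is an element
$l$ of $\{0,\ldots,L\}^n$, and level vectors are compared coordinatewise. For a sequence
$y=(y_t)$ we call $[y]_l=([y_t]_{l_t})_t$ its \textit{cell} of level $l$. With
$|l|=2\sum_tl_t$, a cell of level $l'\le l$ contains $2^{p(|l|-|l'|)}$ cells of level $l$.
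We write $a\lesssim b$ for $a\le b+O(n\sqrt{L\log L})$.

\begin{lemma} \label{lemma-structure}
There is a random variable $\cV$ with $I(W;\cV)\lesssim0$ and the following properties. It
determines $\bH$, $F$ and, for each mobile $k$, level vectors $l_k^1\ge\cdots\ge l_k^N$ and
orthonormal combiners $\bgam_{k,t}^1,\ldots,\bgam_{k,t}^N\in\C^N$. Define
\[
z^i_{k,t}=(\bH_{k,t}\bgam^i_{k,t})^HX_t,\qquad
Z_k=\big([z_k^i]_{l_k^i}\big)_{i\le N},\qquad
\Upsilon_k^s=\big([z_k^i]_{\max(l_k^i,\,l_k^s)}\big)_{i\le N}.
\]
Then $\cV$ also determines $[X]_0$ and every $[z_k^i]_0$, and
\begin{eqnarray}
H(W_k\,|\,Z_k,\cV)&\lesssim&0,\label{eq-decode}\\
\sum_{s=1}^NH\big([X]_{l_k^s}\,\big|\,\Upsilon_k^s,\cV\big)&\lesssim& I(\bH_k;F).\label{eq-price}
\end{eqnarray}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-structure}.
\end{IEEEproof}

By (\ref{eq-decode}), the mobile needs its $s$-th combiner output only to precision $l_k^s$.
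By (\ref{eq-price}), that combiner costs one feedback bit for each bit of the transmitted
signal, at that precision, which the mobile cannot resolve. In QBC one combiner is used at full
precision and $(M-N)\log P$ bits are unresolved.

\subsection{Sum Rate Bound}

For an integer $J\ge1$, let $\kappa=\min(N-1,J/2)$ and
\begin{equation} \label{eq-Delta}
\Delta_J=\max\Big\{\big\lfloor (J-N)_+^2/4\big\rfloor,\ \kappa(J-\kappa)\Big\},
\end{equation}
where $(x)_+=\max(x,0)$. The second term in the maximum is omitted if $J=2$, or if $N=2$
and $J\ge4$.

\begin{theorem} \label{thm-lines}
Let $T=1$, and let $K$ be arbitrary. For every fixed integer $J\ge1$,
\[
C(P,B_\Sigma)\le N\log P+\frac{B_\Sigma+\Delta_J\log P}{J}
+O\big(\sqrt{\log P\,\log\log P}\big).
\]
In particular, $\beta(d)\ge J(d-N)-\Delta_J$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app-lines}.
\end{IEEEproof}

\subsection{Minimum Feedback}

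\begin{theorem} \label{thm-tradeoff}
Let $T=1$, $K\ge M$ and $N\le d\le M$.
\begin{enumerate}
\item If $d\ge3N-2$ or $d=M$, then $\beta(d)=\beta_{QBC}(d)$. For $N=1$ this covers every $d$.
\item If $d\le N+\frac12$, then $\beta(d)=2(d-N)$.
\item If $N=2$, then
\[
\beta(d)=\begin{cases}2d-4,&2\le d\le 5/2,\\ 4d-9,&5/2\le d\le3,\\ \beta_{QBC}(d),&3\le d\le M.\end{cases}
\]
\item In all cases $\beta(d)\ge(d-N)^2-\frac1{16}$. If $d\le(M+N)/2$ or $d\ge4N/3$, then also
$\beta(d)\le4(d-N)^2+\frac14$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The upper bounds follow from Theorem \ref{thm-ach} and convexity. For part 4, note that
linear interpolation of $g^2$ between integers exceeds $g^2$ by at most $\frac14$, and that
$d(d-N)\le4(d-N)^2$ when $d\ge4N/3$.

For the lower bound in part 1, the case $d=M$ is Theorem \ref{thm-full}. Otherwise take
$g=\lfloor d\rfloor-N\ge2N-2$ and $J=2g+1+N$. Then
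$\kappa(J-\kappa)=(N-1)(2g+2)\le g(g+1)$, so $\Delta_J=g(g+1)$. The line
$J(d-N)-g(g+1)$ agrees with $\beta_{QBC}$ at $d=N+g$ and at $d=N+g+1$, and hence between them.

Part 2 follows from $\Delta_2=0$. Part 3 follows from $\Delta_2=0$, $\Delta_4=1$ and
$\Delta_{2g+3}=g(g+1)$ for $g\ge1$. For part 4, use $\Delta_J\le J^2/4$ with $J$ the integer
nearest to $2(d-N)$. The claim is trivial if that integer is zero.
\end{IEEEproof}

\section{Performance Comparisons} \label{sec-compare}

\subsection{Single Antenna Mobiles}

One way to use less feedback is to keep all $M$ antennas, quantize coarsely, and add a common
stream. Such rate splitting achieves $d=1+(M-1)\alpha$ with $\alpha(M-1)\log P$ bits per mobile,
and it is optimal when the CSIT error is isotropic with variance $P^{-\alpha}$
\cite{DJ16,PC17}. Its aggregate feedback is $M(d-1)\log P$ bits. Theorem \ref{thm-tradeoff}
shows that this is strictly more than necessary for $M\ge3$ and $1<d<M$. It is optimal to
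switch antennas off and to describe the remaining ones accurately.

\subsection{Multiple Antenna Mobiles}

At the full multiplexing gain, QBC and block diagonalization use the same aggregate feedback, as
observed in \cite{Jindal08}. By Theorem \ref{thm-full}, both are optimal to within $O(1)$ bits.
The same holds for the multi-stream combining of \cite{Schwarz13}.

At small gains the picture changes. QBC pays $(N+1)\log P$ bits per additional stream, while the
optimal initial price is $2\log P$ for every $N$. For example, if $N=8$ and $M\ge10$, the gain
$d=9$ costs $9\log P$ bits with QBC and $4\log P$ bits with pairwise combining.
Table \ref{table-compare} lists the values for a six antenna transmitter.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c}
Multiplexing gain $d$ & 2 & 2.5 & 3 & 4 & 5 & 6\\ \hline
$N=1$, rate splitting & 6 & 9 & 12 & 18 & 24 & 30\\ \hline
$N=1$, minimum & 2 & 4 & 6 & 12 & 20 & 30\\ \hline
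$N=2$, QBC on a subset of antennas & 0 & 1.5 & 3 & 8 & 15 & 24\\ \hline
$N=2$, minimum & 0 & 1 & 3 & 8 & 15 & 24\\ \hline
\end{tabular}
\caption{Aggregate Feedback in Units of $\log_2P$ Bits ($M=K=6$, $T=1$)} \label{table-compare}
\end{center}
\end{table}

\section{Conclusion} \label{sec-conclusion}

We have shown that quantization-based combining attains the full multiplexing gain with the least
possible feedback, among all quantizers and all codes. For mobiles with one or two antennas we have
found the entire tradeoff between aggregate feedback and multiplexing gain under fast fading. With more
antennas we have found it at both ends of the range.

Two cases remain open. For $N\ge3$ and $N+\frac12<d<\min(3N-2,M)$, our bounds need not meet.
Also, Theorem \ref{thm-lines} uses an independent channel in every channel use.
For $T>1$, Theorems \ref{thm-ach} and \ref{thm-full} still hold, but we do not know whether
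longer blocks reduce the feedback needed for a partial multiplexing gain.

\appendices

\section{Proof of Lemma \ref{lemma-affine}} \label{app-affine}

We normalize the law of $\bQ$ in the manner of Tyler \cite{Tyler87}, and then apply the heat flow
proof of the geometric Brascamp--Lieb inequality \cite{CCE09}. For $\bS\succ0$ put
\[
\Phi(\bS)=M\,\E\log\det(\bQ^H\bS\bQ)-N\log\det\bS .
\]

\textit{Lower bound on $\Phi$.}
Let $\E_0$ denote expectation over uniform $\bQ$. Lebesgue measure on $M\times N$ matrices is the
image, under $\bG=\bQ{\bf C}$, of a constant times $\det({\bf C}^H{\bf C})^{M-N}d{\bf C}\,d\bQ$,
where ${\bf C}$ is $N\times N$. Integrating $\exp(-\mathrm{tr}\,\bG^H\bS\bG)$ in these coordinates gives
\[
\E_0\det(\bQ^H\bS\bQ)^{-M}=(\det\bS)^{-N},
\]
with the constant fixed by $\bS=\bI$. The variational inequality $\E f\le D+\log\E_02^f$ then
gives $\Phi(\bS)\ge-D$.

\textit{Existence of a minimizer.}
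Let $\lambda_1\ge\cdots\ge\lambda_M$ be the eigenvalues of $\bS$, and let ${\bf V}$ contain the first $N$
eigenvectors. Then $\det(\bQ^H\bS\bQ)\ge\lambda_1\cdots\lambda_N|\det{\bf V}^H\bQ|^2$. For uniform
$\bQ$, the last factor is a product of independent beta$(i,M-N)$ variables, $i=1,\ldots,N$.
Hence $\E_0|\det{\bf V}^H\bQ|^{-1}$ is a finite constant, and the variational inequality gives
$\E\log|\det{\bf V}^H\bQ|^2\ge-2D-O(1)$. It follows that
\[
\Phi(\bS)\ge\sum_{i\le N<j}\log(\lambda_i/\lambda_j)-2MD-O(1).
\]
Since $\Phi$ is also continuous and scale invariant, it has a minimizer $\bS$. Put
$\bQ'=\bS^{1/2}\bQ(\bQ^H\bS\bQ)^{-1/2}$, which has orthonormal columns. The first order
condition at $\bS$ reads $\E\,\bQ'\bQ'^H=\frac NM\bI$.

\textit{Heat flow.}
Let $\bx'_s$ be $\bS^{-1/2}\tilde\bx$ plus independent white noise of variance $s$, and put
\[
\Psi(s)=M\,h(\bQ'^H\bx'_s|\bQ')-N\,h(\bx'_s).
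\]
By a change of variables, $M\,h(\bQ^H\tilde\bx|\bQ)-N\,h(\tilde\bx)=\Phi(\bS)+\Psi(0)$.
The score of an orthogonal projection of $\bx_s'$ is the conditional mean of the projected
score. Hence the Fisher information of $\bQ'^H\bx'_s$, averaged over $\bQ'$, is at most $N/M$
times that of $\bx'_s$. By de Bruijn's identity $\Psi$ is nonincreasing. Both of its terms are
$MN\log(\pi es)+o(1)$ as $s\to\infty$. Thus $\Psi(0)\ge0$, which proves the lemma.

\section{Proof of Lemma \ref{lemma-structure}} \label{app-structure}

The combiners are extracted one at a time. The Fourier estimate below follows Falconer's method for
bounding the set of exceptional projections \cite{Falconer82}. The letter $C$ denotes constants.
We may assume $H(W)=O(nL)$, since $R\le M\log(1+KNP)$.

We often use one elementary fact. A matrix ${\bf A}$ maps a dyadic cube into at most
$(2+\|{\bf A}\|)^{C}$ cubes of the same side. Thus, if matrices ${\bf A}_t$ and a level vector $l$
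are known and $\sum_t\E\|{\bf A}_t\|^2=O(n)$, then $[y]_l$ determines $[({\bf A}_ty_t)_t]_l$ up to $O(n)$
bits of entropy.

\subsection{Extracting One Combiner}

Let $\bG=(\bG_t)$ be a sequence of random $M\times p$ matrices, and let $\cG$ be the law with iid
$\mathcal{CN}(0,1)$ entries. We write $\cD(\bG|V)$ for the divergence of the conditional law of $\bG$
given $V$ from $\cG$, averaged over $V$. It is zero if $p=0$.

\begin{lemma} \label{lemma-step}
Let $1\le p\le N$, $\sum_t\E\|\bG_t\|^2=O(n)$, $\cD(\bG|V)<\infty$ and $I(W;\bG|V)=O(n\log L)$.
Suppose that $V$ determines $F$ and a level vector $l^+$. Let $U$ be a function of $(W,V)$ that
includes $[X]_0$, and put $Y_t=\bG_t^HX_t$. Then there exist
\begin{itemize}
\item a function $\Theta$ of $(W,\bG,V)$, with $H(\Theta)=O(n\log L)$, that determines a level vector
$l\le l^+$, and
\item unit vectors $e=(e_t)$ in $\C^p$, drawn with fresh randomness from a law that depends only on
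$(\bG,V,\Theta)$,
\end{itemize}
with the following properties. Let ${\bf E}_t$ be an orthonormal basis of $e_t^\perp$, chosen as a
function of $e_t$. Put $\bG'_t=\bG_t{\bf E}_t$ and $V'=(V,\Theta,e,(\bG_te_t)_t)$. Then
\begin{eqnarray}
p\,\E(|l^+|-|l|)&\lesssim&H\big([Y]_{l^+}\,\big|\,[Y]_l,U,\bG,V,\Theta\big),\label{eq-stepa}\\
H\big([X]_l\,\big|\,[Y]_l,U,\bG,V,\Theta\big)&\lesssim&\cD(\bG|V)-\cD(\bG'|V').\label{eq-stepb}
\end{eqnarray}
\end{lemma}

\begin{IEEEproof}
\textit{Step 1: the level.}
Fix the value of $V$ and a value $\bg$ of $\bG$. Let $\mu$ be the conditional law of $W$ given $V$
alone. Then $X$, $U$ and $Y=(\bg_t^HX_t)_t$ are functions of $W$. For $w$ in the support of $\mu$, put
\[
\imath_X(l)=-\log\mu\big([X]_l=[X(w)]_l\,\big|\,U=U(w)\big),
\]
and define $\imath_Y(l)$ in the same way. Let $\epsilon=\sqrt{(\log L)/L}$. Choose $l\le l^+$ to minimize
$\imath_Y(l)-(p-\epsilon)|l|$, breaking ties by a fixed rule. Put $a=\lfloor\imath_X(l)\rfloor$ and
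$b=\lceil\imath_Y(l)\rceil$, and call $(l,a,b)$ the \textit{type} of $w$.

Fix a type that occurs. Let $\Omega$ be the set of $w$ of that type, and put $\sigma=-\log\mu(\Omega)$. Let
$A=\{w:\imath_X(l)\ge a\}$. Then $A\supseteq\Omega$, and for fixed $(l,a)$ the set $A$ does not depend on
$\bg$. For each value $u$ of $U$, let $\nu_u$ and $\nu'_u$ be the images under $Y$ of the restrictions of
$\mu(\cdot|u)$ to $A$ and to $\Omega$. We write $\E_u$ for the average over $u$ under $\mu$.

We have $\nu'_u\le\nu_u$, and $\nu_u'$ is carried by at most $2^b$ cells of level $l$. By the
minimality of $l$, every cell of level $l'\le l$ satisfies
\begin{equation} \label{eq-cell}
\nu'_u(\textrm{cell})\le2^{\,1-b+(p-\epsilon)(|l|-|l'|)} .
\end{equation}

\textit{Step 2: the output has energy at high frequencies.}
Identify $\C^p$ with $\mathbb{R}^{2p}$, and use the Fourier kernel $\exp(-2\pi i\,\mathrm{Re}\,\eta^Hy)$.
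Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]^{2p}$ and with $\hat\phi$ supported in the unit
ball. Fix a smooth, radially nonincreasing $\chi$ that equals 1 on the unit ball and vanishes outside the ball
of radius 2. Put $\omega_0=\chi$ and $\omega_j(\eta)=\chi(2^{-j}\eta)-\chi(2^{1-j}\eta)\ge0$ for $j\ge1$. Define
\[
\phi_l(y)=2^{p|l|}\prod_t\phi(2^{l_t}y_t),\qquad \omega_{l'}(\eta)=\prod_t\omega_{l'_t}(\eta_t).
\]
Then $\phi_l=\sum_{l'\le l}\psi_{l'}$, where $\hat\psi_{l'}=\hat\phi_l\,\omega_{l'}$. After rescaling by
$2^{l_t'}$, each factor of $\hat\psi_{l'}$ and of $\omega_{l'}$ has bounded support and uniformly bounded
derivatives. Hence $\psi_{l'}$ and the inverse transform $\check\omega_{l'}$ are bounded in modulus by
\[
C^n2^{p|l'|}\prod_t\big(1+2^{l'_t}\|y_t\|\big)^{-2p-1}.
\]
Put $\Gamma=2^{p|l|-b}$. Summing this bound over cells and using (\ref{eq-cell}) gives
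\begin{equation} \label{eq-sup}
\|\nu'_u*\psi_{l'}\|_\infty+\|\nu'_u*\check\omega_{l'}\|_\infty\le C^n\,\Gamma\,2^{-\epsilon(|l|-|l'|)} .
\end{equation}

On the other hand, the Cauchy--Schwarz inequality gives
\[
\E_u\!\int(\nu'_u*\phi_l)\,d\nu_u\ \ge\ 2^{p|l|}\,\E_u\!\!\sum_{\textrm{cells of level }l}\!\!\nu'_u(\textrm{cell})^2
\ \ge\ \Gamma\,2^{-2\sigma}.
\]
Therefore some $l'\le l$, which we select by a fixed rule, satisfies
\begin{equation} \label{eq-shell}
\Big|\E_u\!\int(\nu'_u*\psi_{l'})\,d\nu_u\Big|\ge\Gamma\,2^{-2\sigma}(L+1)^{-n}.
\end{equation}
Comparison with (\ref{eq-sup}) shows that
\begin{equation} \label{eq-close}
\epsilon(|l|-|l'|)\le2\sigma+O(n\log L).
\end{equation}
Define
\[
S(\bg,\eta)=\omega_{l'}(\eta)\,\E_u|\hat\nu_u(\eta)|^2,\qquad \Lambda(\bg)=\int S(\bg,\eta)\,d\eta .
\]
By Parseval's identity and Cauchy--Schwarz, the square of the left side of (\ref{eq-shell}) is at most
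$C^n\Lambda(\bg)\,\E_u\int|\hat\nu'_u|^2\omega_{l'}$. By (\ref{eq-sup}) this is at most $C^n\Gamma\Lambda(\bg)$. Hence
\begin{equation} \label{eq-energy}
\log\Lambda(\bg)\ge p|l|-b-4\sigma-O(n\log L).
\end{equation}

\textit{Step 3: a Gaussian channel has little such energy.}
Freeze $(l,a,l')$. Then $S(\bg,\eta)$ is defined for every $\bg$, and it depends on $\bg$ only through the
vectors $\bg_t\eta_t$. Let $\bar\Lambda=\int\Lambda\,d\cG$. The Gaussian characteristic function gives
\[
\bar\Lambda=\E_u\sum_{w,w'\in A}\mu(w|u)\mu(w'|u)\prod_t\int\omega_{l'_t}(\eta_t)\,
e^{-\pi^2\|\eta_t\|^2\|X_t(w)-X_t(w')\|^2}d\eta_t .
\]
The $t$-th integral is at most $C4^{pl'_t}\exp(-4^{l'_t}\|X_t(w)-X_t(w')\|^2)$. For $l'_t\ge1$ this holds because
$\|\eta_t\|\ge2^{l'_t-1}$ on the support. For $l'_t=0$ it holds because $u$ fixes the unit cube that contains $X_t$.

Within $A$, each cell of $X$ of level $l$ has conditional probability at most $2^{-a}$. A cell of level $l'$
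therefore has at most $2^{M(|l|-|l'|)-a}$. Summing over cells gives
$\bar\Lambda\le C^n2^{p|l|+M(|l|-|l'|)-a}$. With (\ref{eq-close}) and (\ref{eq-energy}), at the value $\bg$
of Step 1,
\begin{equation} \label{eq-ratio}
\log\big(\Lambda(\bg)/\bar\Lambda\big)\ge a-b-O\big((\sigma+n\log L)/\epsilon\big).
\end{equation}

\textit{Step 4: passing to entropies.}
Let $\Theta=(l,a,b,l')$, evaluated at the true $(W,\bG)$. Each of $l$ and $l'$ takes at most $(L+1)^n$ values.
The nonnegative integers $a$ and $b$ are at most $1-\log\mu(W)$, whose mean is $O(nL)$. Hence
$H(\Theta)=O(n\log L)$.

Let $\xi$ and $\zeta$ be functions of $W$ once $(\bG,V,\Theta)$ is frozen. Then
\begin{equation} \label{eq-cross}
0\le\E[-\log\mu(\xi|\zeta)]-H(\xi|\zeta,\bG,V,\Theta)\le I(W;\bG,\Theta|V)=O(n\log L),
\end{equation}
because the difference is a conditional divergence between the true law of $W$ and $\mu$. Taking $\xi$ to be the
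type and $\zeta$ constant gives $\E\sigma=O(n\log L)$. The minimality of $l$ gives
$\imath_Y(l^+)-\imath_Y(l)\ge(p-\epsilon)(|l^+|-|l|)$, and with (\ref{eq-cross}) this proves (\ref{eq-stepa}).

Next apply (\ref{eq-cross}) to $\imath_X(l)$ and $\imath_Y(l)$. Since $[X]_l$ determines $[Y]_l$ up to $O(n)$ bits,
(\ref{eq-ratio}) yields
\begin{equation} \label{eq-gain}
H\big([X]_l\,\big|\,[Y]_l,U,\bG,V,\Theta\big)\lesssim\E(a-b)\lesssim\E\log\big(\Lambda(\bG)/\bar\Lambda\big).
\end{equation}

\textit{Step 5: the combiner.}
Given $(\bG,V,\Theta)$, draw $\eta$ with density $S(\bG,\cdot)/\Lambda(\bG)$, and put $e_t=\eta_t/\|\eta_t\|$.
Given $(V,\Theta)$, compare the true law of $(\bG,\eta)$ with the probability law
\[
P_0(d\bg,d\eta)=\bar\Lambda^{-1}S(\bg,\eta)\,\cG(d\bg)\,d\eta .
\]
The average divergence from $P_0$ equals $\cD(\bG|V,\Theta)-\E\log(\Lambda(\bG)/\bar\Lambda)$.
Because $S$ depends only on $\eta$ and the vectors $\bg_te_t$, under $P_0$ the matrices $\bG'_t$ are iid standard Gaussian and
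independent of $(\eta,(\bG_te_t)_t)$. By the chain rule and convexity, the average divergence is therefore at least
$\cD(\bG'|V')$. Finally, $\cD(\bG|V,\Theta)\le\cD(\bG|V)+H(\Theta)$. Combining these facts with
(\ref{eq-gain}) proves (\ref{eq-stepb}).
\end{IEEEproof}

\subsection{Iteration}

Fix a mobile $k$. Start with $\bG^1=\bH_k$, $V^1=F$ and $l^0=(L,\ldots,L)$, so that
$\cD(\bG^1|V^1)=I(\bH_k;F)$ and $I(W;\bG^1|V^1)=0$. For $s=1,\ldots,N$, apply Lemma \ref{lemma-step} to
$(\bG^s,V^s)$ with
\[
p=N-s+1,\qquad l^+=l^{s-1},\qquad U=(W_k,[X]_0,Z^{<s}),
\]
where $Z^{<s}=([z^i]_{l^i})_{i<s}$. Denote the results by $\Theta^s$, $l^s$, $e^s$, $\bG^{s+1}$ and $V^{s+1}$. Put
\[
\bgam^s_t={\bf E}^1_t\cdots{\bf E}_t^{s-1}e^s_t,\qquad z^s_t=(\bG^s_te^s_t)^HX_t,\qquad Y^s_t=(\bG^s_t)^HX_t .
\]
The combiners are orthonormal. The hypotheses of the lemma persist: $z^s$ is a function of $(W,V^{s+1})$,
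$\|\bG_t^{s+1}\|\le\|\bH_{k,t}\|$, and $I(W;\bG^{s+1}|V^{s+1})\le I(W;\bG^s|V^s)+H(\Theta^s)$.

Do this for every mobile. Let $\cV$ consist of $\bH$, $F$, all the $\Theta$'s and $e$'s, and the level zero cells of
$X$ and of all the $z$'s. These cells have entropy $O(n)$ by the power constraint. Each $e$ is drawn with fresh randomness
from variables already in the list. Hence $I(W;\cV)=O(n\log L)$. We may therefore replace the conditioning on
$(\bG,V,\Theta)$ in (\ref{eq-stepa}) and (\ref{eq-stepb}) by conditioning on $\cV$, which changes each entropy by at most
$I(W;\cV)$.

Given $[Y^1]_{l^0}$, the received signal of mobile $k$ carries only $O(n)$ further bits about $W$, because $P4^{-L}\le1$.
By Fano's inequality, $H(W_k|[Y^1]_{l^0},\cV)\lesssim0$. Given $([Y^s]_{l^s},Z^{<s},\cV)$, the entropy of
$[Y^s]_{l^{s-1}}$ is at most $p\,\E(|l^{s-1}|-|l^s|)$. By (\ref{eq-stepa}), it is essentially this large even when $W_k$ is also given. Therefore
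\[
I\big(W_k;[Y^s]_{l^{s-1}}\,\big|\,[Y^s]_{l^s},Z^{<s},\cV\big)\lesssim0 .
\]
Also, $Y^s_t$ is a unitary image of $(z_t^s,Y_t^{s+1})$, so $([z^s]_{l^s},[Y^{s+1}]_{l^s})$ determines $[Y^s]_{l^s}$ up to
$O(n)$ bits. Induction on $s$ gives $H(W_k|[Y^{s+1}]_{l^s},Z^{<s+1},\cV)\lesssim0$. For $s=N$ this is (\ref{eq-decode}).

The right sides of (\ref{eq-stepb}) telescope, so
\[
\sum_sH\big([X]_{l^s}\,\big|\,[Y^s]_{l^s},Z^{<s},W_k,\cV\big)\lesssim I(\bH_k;F).
\]
The variable $\Upsilon^s_k$ determines $Z_k$, and it determines $[Y^s]_{l^s}$ up to $O(n)$ bits. By (\ref{eq-decode}) it
also determines $W_k$ up to an entropy $\lesssim0$. This proves (\ref{eq-price}).

\section{Proof of Theorem \ref{thm-lines}} \label{app-lines}

We build $J$ descriptions of the messages and bound their total entropy. Fix a value of $\cV$ from
Lemma \ref{lemma-structure}. Until we average over $\cV$, all entropies are conditional on this value. Put
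$\pi_k^s=H([X]_{l^s_k}|\Upsilon_k^s)$. The letter $\rho$ denotes error terms of the form
\[
O\Big(\sum_kH(W_k|Z_k)+\sum_{k,t}\log(2+\|\bH_{k,t}\|)\Big),
\]
whose average over $\cV$ is $\lesssim0$.

\subsection{Symbols}

A \textit{position} is a pair $(t,j)$ with $1\le t\le n$ and $1\le j\le L$. The \textit{rank} $r_k(t,j)$ is the number of $s$ with
$l^s_{k,t}\ge j$. Each position carries the $K+1$ formally distinct symbols
\[
X(t,j)=[X_t]_j,\qquad Z_k(t,j)=\big([z^s_{k,t}]_j\big)_{s\le r_k(t,j)},\quad k=1,\ldots,K.
\]
A set of symbols is \textit{closed} if it satisfies two conditions. With each symbol at $(t,j)$, $j>1$, it contains the symbol of the same kind
at $(t,j-1)$. With $X(t,j)$ it contains every $Z_k(t,j)$. Unions and intersections of closed sets are closed. The joint entropy
$f(A)$ of the symbols in $A$ is a submodular function of $A$.

Given the preceding level, $Z_k(t,j)$ has at most $2r_k(t,j)$ bits of entropy. The symbols $Z_k(t,j)$ together determine $Z_k$.
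Hence every closed $A$ satisfies
\begin{equation} \label{eq-finish}
H(W)\le f(A)+2\sum_{k}\ \sum_{(t,j):\,Z_k(t,j)\notin A}r_k(t,j)+\rho .
\end{equation}

For a pair $(k,s)$, call a position a \textit{hit} if $r_k(t,j)\ge s$ and a \textit{miss} otherwise. Let $A_k^s$ be the closed set that consists
of all symbols at the hits, together with the symbols $Z_k(t,j)$ at the misses. Every closed $A$ satisfies
\begin{equation} \label{eq-insert}
f(A\cup A^s_k)-f(A)\le\pi_k^s+2\sum_{\textrm{hits}:\,X(t,j)\notin A}N
+2\sum_{\textrm{misses}:\,Z_k(t,j)\notin A}r_k(t,j)+\rho .
\end{equation}
To see this, first describe $\Upsilon^s_k$ level by level. Up to $\rho$ bits in total, $A$ determines all $N$ combiner outputs at the
positions whose $X$ symbol it contains. Every other hit takes at most $2N$ bits. Every miss whose $Z_k$ symbol is absent takes at most $2r_k(t,j)$ bits.
Next describe $[X]_{l^s_k}$, which takes $\pi^s_k$ bits. The symbols of the other mobiles at the hits then take $\rho$ bits.

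\subsection{Uncrossing}

We maintain closed sets $A_1\supseteq\cdots\supseteq A_J$, which are initially empty. The \textit{multiplicity} of a symbol is the number of these
sets that contain it. Process the pairs $(k,s)$ in rounds $s=1,\ldots,N$, taking the mobiles in a uniformly random order within each round.

To process $(k,s)$, replace $A_J$ by $A_J\cup A_k^s$. Then restore the nesting by replacing $(A_i,A_{i+1})$ with
$(A_i\cup A_{i+1},\,A_i\cap A_{i+1})$ for $i=J-1,\ldots,1$. By submodularity these replacements do not increase $\sum_if(A_i)$. The net effect
is that each symbol of $A_k^s$ gains one in multiplicity, unless its multiplicity is already $J$.

Apply (\ref{eq-insert}) with $A=A_J$ at each step, and apply (\ref{eq-finish}) to each of the final sets. This gives
\begin{equation} \label{eq-total}
J\,H(W)\le\sum_{k,s}\pi^s_k+2\sum_{(t,j)}\textrm{charge}(t,j)+\rho ,
\end{equation}
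where a position is charged
\begin{itemize}
\item $N$ for each hit that occurs while its $X$ symbol has multiplicity below $J$,
\item $r_k$ for each miss of mobile $k$ that occurs while its $Z_k$ symbol has multiplicity below $J$, and
\item $r_k$ for each final set that lacks its $Z_k$ symbol.
\end{itemize}
We show below that the expected charge of each position is at most $JN+\Delta_J$. There are $nL$ positions. Averaging (\ref{eq-total}) over $\cV$
and using Lemma \ref{lemma-structure} then gives
\[
JnR\lesssim nB_\Sigma+2nL\,(JN+\Delta_J).
\]
Since $2L\le\log P+2$, this is the theorem.

\subsection{The Charge of a Position}

Fix a position, and ignore the mobiles of rank zero. Let $r=\sum_kr_k$ be the number of hits, and put $\delta=(J-r)_+$. Let $q_k\le N-1$
be the number of charged misses of mobile $k$. The hits are charged $N(J-\delta)$ in total. If $Z_k$ ends with multiplicity below $J$, that
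multiplicity is $r+q_k$. So in every case mobile $k$ contributes at most $r_k\max(q_k,\delta)$ through the last two items. Thus
\begin{equation} \label{eq-excess}
\textrm{charge}-JN\le(r-N)\delta+\sum_kr_k(q_k-\delta)_+ .
\end{equation}
The first term is at most $\lfloor(J-N)_+^2/4\rfloor$. It remains to treat the case in which $q_k>\delta$ for some $k$.

Number the mobiles by increasing rank, and put $v_k=r_1+\cdots+r_k$. Suppose $q_k>\delta$. The last charged miss of mobile $k$ occurs in round
$s=r_k+q_k$. Just before it, $q_k-1$ plus the number of hits so far is at most $J-1$. If all hits had already occurred, this would give
$q_k\le J-r$, a contradiction. So some mobile has rank at least $s$, and it has already made at least $s-1\ge q_k$ hits. Mobiles $1,\ldots,k$ have
made $v_k$ further hits. Therefore
\begin{equation} \label{eq-two}
2q_k+v_k\le J .
\end{equation}
This is impossible for $J=2$, which settles that case.

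In general, (\ref{eq-two}) shows that $\delta<\kappa$, and that $q_k\le\min\{\kappa,(J-v)/2\}$ for $v_k-r_k<v\le v_k$. These intervals are
disjoint and have lengths $r_k$, so
\[
\sum_kr_k(q_k-\delta)_+\le\int_0^\infty\Big(\min\Big\{\kappa,\frac{J-v}2\Big\}-\delta\Big)_+dv=(\kappa-\delta)(J-\kappa-\delta).
\]
Also $(r-N)\delta=(J-\delta-N)\delta$. The right side of (\ref{eq-excess}) is therefore at most $\kappa(J-\kappa)-N\delta$. This proves
the bound with (\ref{eq-Delta}).

Finally, let $N=2$ and $J\ge4$. The sum in (\ref{eq-excess}) vanishes unless $\delta=0$, and it then counts the mobiles of rank one whose miss is charged.
Suppose that $n_1$ mobiles have rank one and $n_2$ have rank two, with $n_1+2n_2\ge J$. A miss is charged only if fewer than $J-n_1-n_2$ mobiles of rank two
precede it in the second round. This requires $n_2\ge1$ and $n_1\le J-2$.

If $n_1\le J-3$, the sum is at most $J-3$. If $n_1=J-2$, a charge requires $n_2=1$, and each miss is
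then charged with probability $\frac12$. In both cases the expected sum is at most $J-3\le\lfloor(J-2)^2/4\rfloor$. This completes the proof.

\end{document}
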